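# Fuglede's conjecture in abelian p-groups of rank two and in the p-adic plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A subset $A$ of a finite abelian group $G$ is a *tile* if $A\oplus B=G$ for some $B$. It is *spectral* if some set of characters restricts to an orthogonal basis of $L^2(A)$. Fuglede's conjecture for $G$ says that these properties are equivalent. We study $G=\mathbb Z_{p^m}\times\mathbb Z_{p^n}$, with $p$ prime and $m\le n$.

**Previous results.** The conjecture was proved for $m=n=1$ by Iosevich, Mayeli and Pakianathan [IMP], for $(m,n)=(1,2)$ by Shi [S], and for $m=1$ and all $n$ by Zhang [Z1], who asked about the general case. For $m=n=2$, Zhou [Zh] proved that tiles are spectral and that spectral sets of $p$-power size tile. The conjecture also holds in $\mathbb Q_p$ [FFLS].

Spectral non-tiles are known in $p$-groups of higher rank, such as $\mathbb Z_3^5$ [T], $\mathbb Z_8^3$ [KM2] and $\mathbb Z_p^4$ for odd $p$ [M]. Zhang [Z2] recently disproved both directions in $\mathbb Z_{60}\times\mathbb Z_{12}$, using three different primes. To my knowledge, no counterexample was known in a $p$-group of rank two or in $\mathbb Q_p^2$.

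**New results.** We answer the question of [Z1] in the negative, for every prime and in both directions.

**Theorem 1.** Suppose that $p$ is odd, $m\ge3$ and $n\ge4$, or that $p=2$, $m\ge4$ and $n\ge7$. Then $\mathbb Z_{p^m}\times\mathbb Z_{p^n}$ contains a tile that is not spectral and a spectral set that is not a tile.

**Corollary 2.** For every prime $p$ and every $d\ge2$, both directions of Fuglede's conjecture fail in $\mathbb Q_p^d$, already for compact open sets.

We also strengthen the theorem of [Z1] and extend it to further groups. Following [KMMS], which builds on the weak tilings of [LM], say that $A$ *pd-tiles* $G$ if $1_A*g=1$ for some $g\ge0$ with $g(0)=1$ and $\hat g\ge0$. Every tile and every spectral set pd-tiles.

**Theorem 3.**

(a) Every set that pd-tiles $\mathbb Z_p\times\mathbb Z_{p^n}$ is both a tile and spectral.

(b) Fuglede's conjecture holds in $\mathbb Z_{p^2}\times\mathbb Z_{p^2}$ for every prime $p$.

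(c) Fuglede's conjecture holds in $\mathbb Z_4\times\mathbb Z_{2^n}$ for every $n$.

Part (b) removes the size restriction in [Zh]. For odd $p$, the cases $m=2<n$ and $m=n=3$ are not decided here. For $p=2$, the cases $m=3$ and $4\le m\le n\le6$ are not decided here. No proof requires a computer.

## 2. Preliminaries

All finite groups are abelian $p$-groups. A *unit* is an integer prime to $p$, and an *orbit* is an orbit under multiplication by units. Write
$$e(t)=e^{2\pi it},\qquad \hat h(\chi)=\sum_xh(x)\chi(x),\qquad \hat A=\widehat{1_A}.$$
Let $\operatorname{Div}A$ be the union of the orbits that meet $A-A$. A set $X$ *avoids* $F$ if $(X-X)\cap F\subseteq\{0\}$. We use the following standard facts.

- By Galois conjugation, $\operatorname{supp}\hat A$ is a union of orbits.
- $A\oplus B=G$ if and only if $|A||B|=|G|$ and $B$ avoids $A-A$. In that case $B$ avoids $\operatorname{Div}A$. Indeed, for a unit $u$, the multiset $uA$ has the same Fourier zeros as $A$, so it also tiles with $B$.
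- $\Lambda$ is a spectrum of $A$ if and only if $|\Lambda|=|A|$ and $\Lambda$ avoids $\operatorname{supp}\hat A$. In that case $A$ is a spectrum of $\Lambda$.
- A subset of a subgroup $H\le G$ is a tile (or spectral) in $H$ if and only if it is so in $G$.

By the last fact, it suffices to prove Theorem 1 in $\mathbb Z_{p^4}\times\mathbb Z_{p^3}$ for odd $p$, and in $\mathbb Z_{128}\times\mathbb Z_{16}$.

We use the layering method of [KM1, FMM]. As in [Z2], a single set $E$ will have three complements with no common spectrum and three spectra with no common complement.

**Lemma 4.** Let $H\le G$, let $(\tau_j)$ represent the cosets of $H$, and let $A=\bigcup_j(\tau_j+A_j)$, where the $A_j\subseteq H$ all have size $k$.

(a) If the $A_j$ have a common tiling complement in $H$, then $A$ tiles $G$. If no $k$-set in $\hat H$ avoids $F\subseteq\hat H\setminus\{0\}$, and $\hat A(\psi)\ne0$ whenever $\psi|_H\in F$, then $A$ is not spectral.

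(b) If the $A_j$ have a common spectrum, then $A$ is spectral. If no subset of $H$ of size $|H|/k$ avoids $F\subseteq H$, and $\operatorname{Div}A\supseteq F\cup(G\setminus H)$, then $A$ is not a tile.

*Proof.* (a) The common complement is a complement of $A$. A spectrum of $A$ would have $k[G:H]$ elements. It would therefore have at least $k$ distinct restrictions to $H$, and these would avoid $F$.

(b) Take all extensions to $G$ of the characters in the common spectrum. Two with different restrictions are orthogonal on each layer. Two with the same restriction differ by a nontrivial character of $G/H$, so they are orthogonal because the layers have equal size. Thus $A$ is spectral. A complement of $A$ would have size $|H|/k$, lie in one coset of $H$, and avoid $F$. ∎

## 3. Counterexamples for odd p

Let $H=\mathbb Z_{p^3}^2$, identified with its dual by $e((x\xi+y\eta)/p^3)$. Let $v$ be the $p$-adic valuation on $\mathbb Z_{p^3}$, with $v(0)=\infty$. Define sets of nonzero pairs $(\xi,\eta)$ by
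$$F_0=\{\xi=\eta\},\qquad F_1=\{\eta=0,\ p\mid\xi\}\cup\{v(\eta)=2\},\qquad F_2=\{\xi=0,\ p\mid\eta\}\cup\{v(\xi)=1\},$$
and put $F=F_0\cup F_1\cup F_2$.

**Lemma 5.** No set $\Gamma\subseteq H$ of size $p^3$ avoids $F$.

*Proof.* Suppose $\Gamma$ does. Since it avoids $F_1$, the coordinate $\eta$ takes at most $p^2$ values on $\Gamma$, and points with equal $\eta$ have distinct $\xi$ modulo $p$. Hence, over each value of $\eta$ that occurs, the $\xi$'s form a complete residue system modulo $p$.

Since $\Gamma$ avoids $F_2$, values of $\xi$ that agree modulo $p$ agree modulo $p^2$. So $\xi$ also takes at most $p^2$ values. As before, over each of them the $\eta$'s form a complete residue system modulo $p$.

Represent coordinates by integers in $[0,p^3)$ and put $\omega=e(1/p)$. The two observations give
$$\sum_\Gamma\eta\,\omega^{\xi-\eta}=0=\sum_\Gamma\xi\,\omega^{\xi-\eta}.$$
Since $\Gamma$ avoids $F_0$, the difference $\xi-\eta$ runs through $\mathbb Z_{p^3}$. Therefore
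$$0=\sum_\Gamma(\xi-\eta)\omega^{\xi-\eta}\equiv\sum_{t=0}^{p^3-1}t\omega^t=\frac{p^3}{\omega-1}\pmod{p^3\mathbb Z[\omega]}.$$
This is impossible, because $1/(\omega-1)\notin\mathbb Z[\omega]$. ∎

**Lemma 6.** There is a set $E\subseteq H$ of $p^3$ points $(x,y)$ with the following properties.

1. The sum $x+y$ runs through $\mathbb Z_{p^3}$.
2. The coordinate $x$ takes $p^2$ values, distinct modulo $p^2$. Over each of them, the $y$'s form a complete residue system modulo $p$.
3. The coordinate $y$ takes $p^2$ values, distinct modulo $p^2$. Over each of them there are $p$ values of $x$, congruent modulo $p$ and distinct modulo $p^2$.

*Proof.* Put $N=p(p-1)$. For $1\le k\le N$ write $k=(p-1)q+i$, with $0\le q<p$ and $1\le i<p$. Set $\delta(k)=i$ if $i<p/2$, and $\delta(k)=i-p$ otherwise. For $N<k\le p^2$ set $\delta(k)=0$.

On each block with fixed $q$, the map $k\mapsto k+\delta(k)$ acts as $i\mapsto 2i\bmod p$. It therefore permutes $\{1,\dots,p^2\}$. The $p$ values of $\delta$ are distinct modulo $p$, and each is attained on a complete residue system modulo $p$.

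Let $E$ consist of the following points, for $0\le j<p$:
$$\big(Nj-\delta(k),\ k+\delta(k)\big)\quad(1\le k\le N),\qquad \big((p-1)N+pj,\ k\big)\quad(N<k\le p^2).$$
The coordinate sums of the first family fill $[1,pN]$, and those of the second fill $[pN+1,p^3]$. This gives property 1.

In both families $y=k+\delta(k)$ and $x\equiv-\delta(k)\pmod p$, and $x$ depends only on $\delta(k)$ and $j$. As $j$ varies, $x$ runs through the $p$ lifts of its residue to $\mathbb Z_{p^2}$, because $N\equiv-p\pmod{p^2}$. Properties 2 and 3 now follow from the stated properties of $\delta$. ∎

For example, when $p=3$,
$$E=\{-1,5,11\}\times\{2,4,6\}\ \cup\ \{1,7,13\}\times\{1,3,5\}\ \cup\ \{12,15,18\}\times\{7,8,9\}.$$

Let $G=(p^{-1}\mathbb Z/p^3\mathbb Z)\times\mathbb Z_{p^3}\cong\mathbb Z_{p^4}\times\mathbb Z_{p^3}$, which contains $H$ with index $p$. Put $\tau=(1/p,0)$.

### A spectral set that does not tile

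First, $\hat E$ vanishes on $F$. On $F_0$ this is property 1. On the first parts of $F_1$ and $F_2$ it holds because $x$ and $y$ are equidistributed modulo $p^2$. If $v(\eta)=2$, the sum over the points with fixed $x$ vanishes by property 2. If $v(\xi)=1$, the sum over the points with fixed $y$ vanishes by property 3.

Let $S_0=\{(t,t):t\in\mathbb Z_{p^3}\}$. With $0\le i<p$ and $0\le t<p^2$, let
$$S_1=\{(i^2+pt,\ p^2i)\},\qquad S_2=\{(pi,\ i^2+pt)\}.$$
Each $S_k$ has $p^3$ elements, and we claim that $\operatorname{Div}S_k=F_k\cup\{0\}$. This is clear for $k=0$. For $k=1,2$, differences with $i=i'$ give the first part of $F_k$. The orbits of differences with $i\ne i'$ give the whole second part, because $t$ is free and $(i^2-i'^2)/(i-i')=i+i'$ takes every value modulo $p$.

Thus $E$ is a common spectrum of $S_0,S_1,S_2$. By Lemma 4(b), the set
$$A=S_1\cup(\tau+S_2)\cup\bigcup_{j=2}^{p-1}(j\tau+S_0)$$
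is spectral. Also $\operatorname{Div}A\supseteq F$.

The surjection $\lambda:G\to\mathbb Z_{p^4}$, $\lambda(\xi,\eta)=p(\xi-\eta)$, has kernel $S_0$, and $G\setminus H$ is the preimage of the units. Since $0\in S_1$, we have $A-A\supseteq2\tau+S_0=\lambda^{-1}(2)$. Hence $\operatorname{Div}A\supseteq G\setminus H$. By Lemmas 4(b) and 5, $A$ is not a tile.

### A tile that is not spectral

Define three sets of size $p^3$:
$$T_0=\{(t,-t):t\in\mathbb Z_{p^3}\},$$
$$T_1=\{(p^2i,\ i^2+pt):0\le i<p,\ 0\le t<p^2\},$$
$$T_2=\{(a+pi^2+p^2t,\ p^2i):0\le a,i,t<p\}.$$

Each is a complement of $E$. To see this, suppose that a difference of two points of $E$ equals a difference of two points of $T_k$.

- For $k=0$, the points coincide by property 1.
- For $k=1$, their $x$'s agree modulo $p^2$, so they are equal. Then $i=i'$, so their $y$'s agree modulo $p$. The points coincide by property 2.
- For $k=2$, their $y$'s agree modulo $p^2$, so they are equal and $i=i'$. By property 3 their $x$'s agree modulo $p$, so $a=a'$. Then the $x$'s agree modulo $p^2$, and the points coincide.

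Hence
$$A'=T_1\cup(\tau+T_2)\cup\bigcup_{j=2}^{p-1}(j\tau+T_0)$$
tiles $G$.

Let $\nu$ be the valuation of $\mathbb Q(e(1/p^4))$ above $p$, with $\nu(p)=1$. A quadratic Gauss sum modulo $p$ has valuation $1/2$. If $\zeta$ has order $p^2$, then $\sum_{a<p}\zeta^a=(1-\zeta^p)/(1-\zeta)$ has valuation $1/p$. We have
$$\hat T_1=\sum_{i<p}e\Big(\frac{i\xi}{p}+\frac{i^2\eta}{p^3}\Big)\sum_{t<p^2}e\Big(\frac{t\eta}{p^2}\Big),$$
$$\hat T_2=\sum_{a<p}e\Big(\frac{a\xi}{p^3}\Big)\sum_{t<p}e\Big(\frac{t\xi}{p}\Big)\sum_{i<p}e\Big(\frac{i^2\xi}{p^2}+\frac{i\eta}{p}\Big).$$
So, away from the origin, $\hat T_k$ is nonzero exactly on $F_k$, with the following valuations.

| Transform | Frequencies | Valuation |
|---|---|---|
| $\hat T_0$ | $\xi=\eta$ | $3$ |
| $\hat T_1$ | $\eta=0,\ p\mid\xi$ | $3$ |
| $\hat T_2$ | $\xi=0,\ p\mid\eta$ | $3$ |
| $\hat T_1$ | $v(\eta)=2$ | $5/2$ |
| $\hat T_2$ | $v(\xi)=1$ | $3/2+1/p$ |

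The first three cases are mutually exclusive away from the origin. Let $\psi\in\hat G$ restrict to a point of $F$, and put $z=\psi(\tau)$. Then
$$\widehat{A'}(\psi)=\hat T_1+z\hat T_2+(z^2+\dots+z^{p-1})\hat T_0.$$
The last coefficient is congruent to $p-2$ modulo the prime above $p$, so it has valuation $0$. At least one term is nonzero, and the nonzero terms have distinct valuations. Hence $\widehat{A'}(\psi)\neq0$. By Lemmas 4(a) and 5, $A'$ is not spectral.

## 4. Counterexamples for p = 2

Let $H=\mathbb Z_{32}\times\mathbb Z_{16}$, identified with its dual by $e(u\xi/32+d\eta/16)$. Let $F$ consist of the nonzero $(\xi,\eta)$ with
$$\eta=0,\qquad\text{or}\qquad\xi\equiv\eta\pmod{16},\qquad\text{or}\qquad\xi\in\{0,\pm8\}.$$

No 16-element set avoids $F$. This is a sum argument of Hall–Paige type. In such a set, both $\eta$ and $\xi-\eta$ would run through $\mathbb Z_{16}$, giving $\sum\xi\equiv0\pmod{16}$. Also, two points with $\xi\equiv\xi'\pmod 8$ would satisfy $\xi-\xi'=16$. So each class of $\xi$ modulo 8 would contain exactly two points, giving $\sum\xi\equiv2(0+\dots+7)\equiv8\pmod{16}$.

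Define $d_0,d_1:\mathbb Z_{16}\to\mathbb Z_{16}$ by their values at $x=0,\dots,15$:
$$\begin{aligned}
d_0&=(0,0,8,15,15,3,14,14,3,13,2,2,13,1,1,8),\\
d_1&=(4,12,12,5,6,7,5,9,10,6,7,11,9,10,11,4).
\end{aligned}$$
The maps $x\mapsto x+d_\epsilon(x)$ are the permutations
$$(0,1,10,2,3,8,4,5,11,6,12,13,9,14,15,7),$$
$$(4,13,14,8,10,12,11,0,2,15,1,6,5,7,9,3).$$
Each element of $\mathbb Z_{16}$ occurs in exactly one of $d_0,d_1$, once at an even $x$ and once at an odd $x$.

Let $E=\{(u,d)=(2x+\epsilon,d_\epsilon(x)):x\in\mathbb Z_{16},\ \epsilon\in\{0,1\}\}$. On $E$, both $u$ and $u+2d$ run through $\mathbb Z_{32}$. Each $d$ occurs twice, with the two values of $u$ differing by 2 modulo 4. These facts show that $\hat E$ vanishes on $F$, and that $E$ has the complements
$$T_0=\{0\}\times\mathbb Z_{16},\qquad T_1=\{(2x,-x)\},\qquad T_2=(\{0,1\}+4\mathbb Z_{32})\times\{0\}.$$

Let $G=(\tfrac14\mathbb Z/32\mathbb Z)\times\mathbb Z_{16}\cong\mathbb Z_{128}\times\mathbb Z_{16}$ and $\tau=(1/4,0)$.

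**A spectral non-tile.** The 32-element sets
$$S_0=\mathbb Z_{32}\times\{0\},\qquad S_1=\{(\xi,\xi\bmod16)\},\qquad S_2=\{0,8\}\times\mathbb Z_{16}$$
have difference sets with union $F\cup\{0\}$. So $E$ is a common spectrum. Put
$$A=S_0\cup(\tau+S_1)\cup(2\tau+S_2)\cup(3\tau+S_2).$$
Since $S_1-S_0=S_2-S_0=H$, we have $A-A\supseteq F\cup(G\setminus H)$. By Lemma 4(b), $A$ is spectral and does not tile.

**A non-spectral tile.** The set
$$A'=T_0\cup(\tau+T_0)\cup(2\tau+T_1)\cup(3\tau+T_2)$$
tiles $G$. Let $\psi$ restrict to $(\xi,\eta)\in F$ and put $z=\psi(\tau)$, so that $z^4=e(\xi/32)$. Then
$$\widehat{A'}(\psi)=(1+z)\hat T_0+z^2\hat T_1+z^3\hat T_2.$$
If $\xi=0$, then $\eta\neq0$ and exactly the last term is nonzero. If $\xi\ne0$, then $z\ne-1$, and the three terms are nonzero exactly when $\eta=0$, $\xi\equiv\eta\pmod{16}$ and $\xi=\pm8$, respectively. In those cases their 2-adic valuations are greater than $4$, equal to $4$, and equal to $7/2$. So $\widehat{A'}(\psi)\ne0$, and $A'$ is not spectral by Lemma 4(a). This completes the proof of Theorem 1. ∎

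## 5. Proof of Corollary 2

Let $O$ be the ring of $p$-adic integers. Let $\pi:O^d\to G$ be a continuous surjection onto a group from Theorem 1, with kernel $L$. For $A\subseteq G$ put $\Omega=\pi^{-1}(A)$. It suffices to show that $\Omega$ is a tile (or spectral) exactly when $A$ is.

A tiling of $G$ lifts to $O^d$ and extends to $\mathbb Q_p^d$. Conversely, in a tiling by $\Omega$, the translates that meet $O^d$ lie in $O^d$. They are unions of $L$-cosets, so they project to a tiling of $G$.

Let $V\subseteq L^2(\Omega)$ be the space of $L$-invariant functions, a copy of $L^2(A)$. Then $L^2(\Omega)$ is the orthogonal sum of the spaces $\rho V$, where $\rho$ runs through representatives of the characters of $\mathbb Q_p^d$ modulo $L^\perp$. So a spectrum of $A$ gives one of $\Omega$. Conversely, characters outside $L^\perp$ are orthogonal to $V$. The members of a spectrum of $\Omega$ that lie in $L^\perp$ therefore form an orthogonal basis of $V$. ∎

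## 6. Complementary pairs and Theorem 3(a)

The following setting is that of the complementary 4-tuples in [KMMS].

Call a nonzero function $h$ *admissible* if $h\ge0$, $\hat h\ge0$, and $h$ is constant on orbits. Write $h(L)=\sum_{x\in L}h(x)$. Admissible functions $f,g$ are *complementary* if
$$\operatorname{supp}f\cap\operatorname{supp}g=\{0\},\qquad\operatorname{supp}\hat f\cap\operatorname{supp}\hat g=\{0\}.$$
By Parseval's identity, if either condition holds, the other is equivalent to
$$f(G)g(G)=|G|f(0)g(0).\tag{1}$$
We rescale so that $f(0)=g(0)=1$.

**Ratios.** A *step* $L'<L$ is a pair of subgroups with index $p$. The *ratio* of $h$ there is $r=h(L)/h(L')$. Since $\hat h(L^\perp)=|L^\perp|h(L)$, the ratio of $\hat h$ at $L^\perp<L'^\perp$ is $p/r$. So $1\le r\le p$. Moreover, $r=1$ exactly when $h$ vanishes on $L\setminus L'$, and $r=p$ exactly when $\hat h$ vanishes on $L'^\perp\setminus L^\perp$.

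The generators of a cyclic group form one orbit. So a complementary pair obeys two rules.

- **(R1)** If $L$ is cyclic, one of $f,g$ has ratio $1$.
- **(R2)** If $G/L'$ is cyclic, one of $f,g$ has ratio $p$.

**Functions from sets.** For a nonempty multiset $X$, let $a_X$ be the average of $1_X*1_{-X}$ over multiplication by units. It is admissible, with $\operatorname{supp}a_X=\operatorname{Div}X$ and $\operatorname{supp}\hat a_X=\operatorname{supp}\hat X$. By (1), the following pairs are complementary:

- $(a_A,a_B)$, if $A\oplus B=G$;
- $(a_A,\hat a_\Lambda)$, if $\Lambda$ is a spectrum of $A$;
- $(a_A,g)$, if $g$ is a pd-tiling function of $A$, averaged over units.

Call $h$ *set-like* if it is a positive combination of functions $a_X$, and call these $X$ its *constituents*. This property is preserved by restriction to subgroups and by push-forward to quotients. The Fourier transform exchanges these two operations, so both also preserve the property that $\hat h$ is set-like.

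Suppose $(h,h')$ is complementary and $X$ is a constituent of $h$. Then $1_X*h'$ is constant, and it equals $1_X(x)h'(0)$ at each $x\in X$. So $X$ has constant multiplicity, and we may take it to be a set. By (1), $|X|=h(G)/h(0)$.

An *$L$-fibre* of $X$ is a nonempty intersection of $X$ with a coset of $L$. If $h$ has ratio 1 at $L'<L$, every $L$-fibre of $X$ is an $L'$-fibre. If $h$ has ratio $p$, then $1_X*1_{L'}$ is $L$-invariant, so every $L$-fibre consists of $p$ equally large $L'$-fibres.

**Good functions.** Call $f$ *good* if there are sets $B$ avoiding $\operatorname{supp}f$ and $\Lambda$ avoiding $\operatorname{supp}\hat f$ with $|B||\Lambda|\ge|G|$. Then $\hat f$ is good too. For $f=a_A$, such sets satisfy $|B|\le|G|/|A|$ and $|\Lambda|\le|A|$. So if $a_A$ is good, $A$ is both a tile and spectral.

**Lemma 7.** If the restriction of an admissible $f$ to $L$ and its push-forward to $G/L$ are good, then $f$ is good. In particular, $f$ is good if all its ratios along some maximal chain of subgroups are $1$ or $p$.

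*Proof.* Let $(B_1,\Lambda_1)$ and $(B_2,\Lambda_2)$ be witnesses on $L$ and $G/L$. Choose lifts $\tilde B_2\subseteq G$ and $\tilde\Lambda_1\subseteq\hat G$, and take $B=B_1+\tilde B_2$ and $\Lambda=\tilde\Lambda_1+\Lambda_2$. These are witnesses, because a nonnegative function with zero sum on a coset vanishes on it.

The last assertion follows by induction, since on $\mathbb Z_p$ a function with ratio $1$ or $p$ is a point mass or a constant. ∎

A subgroup $0\ne L\ne G$ *splits* a complementary pair if the supports of the two push-forwards to $G/L$ meet only at 0. The push-forwards are then complementary. By (1), $f(L)g(L)=|L|$, so the restrictions to $L$ are complementary too. It follows that $L$ splits $(f,g)$ exactly when $L^\perp$ splits $(\hat f,\hat g)$.

For $G$ of rank two, put $P=pG$. A maximal subgroup $M$ is *mixed* if $f(M)>f(P)$ and $g(M)>g(P)$.

**Lemma 8.** Suppose that $G$ has rank two, $P\neq0$, and no subgroup splits $(f,g)$. Then for every maximal subgroup $U$ there is a mixed $M\ne U$.

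*Proof.* Suppose not. Since $U$ does not split, $g$ is not supported in $U$, so $g(M)>g(P)$ for some $M\neq U$. Then $f(M)=f(P)$, and hence $f(G)\le pf(P)$. Likewise $g(G)\le pg(P)$.

By (R2), one of the functions, say $f$, has $f(G)=pf(U)$. Then $f(U)=f(P)$. So no maximal subgroup is mixed, which means that $P$ splits, a contradiction. ∎

Theorem 3(a) follows from the next statement.

**Proposition 9.** If $G$ is cyclic or $G=\mathbb Z_p\times\mathbb Z_{p^n}$, then every member $f$ of a complementary pair $(f,g)$ is good.

*Proof.* For $|G|=p$, use (R1) and (1).

Let $G=\mathbb Z_p^2$. If $g$ is a point mass, then $f$ is constant. Otherwise $g(L)>1$ for some line $L$, and $f(L)=1$. If $f(G)=p$, apply Lemma 7. If not, (R2) gives $g(G)=pg(L)>p$. Then $g(L')>1$ for every line $L'$, so $f$ is a point mass.

In every larger group some subgroup splits, and we finish by induction and Lemma 7. Indeed, if $G$ is cyclic, then $pG$ splits by (R1). If $G=\mathbb Z_p\times\mathbb Z_{p^n}$ with $n\geq2$, then all maximal subgroups but one are cyclic. By (R1) these are not mixed, so Lemma 8 gives a splitting subgroup. ∎

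## 7. Proof of Theorem 3(b)

Let $A\subseteq G=\mathbb Z_{p^2}^2$ be a tile or spectral. Let $(f,g)$ be the associated pair, with $f$ proportional to $a_A$. If some subgroup splits, Proposition 9 and Lemma 7 finish the proof. Assume that none does.

Identify $\hat G$ with $G$ by $e((x_1y_2-x_2y_1)/p^2)$. To a maximal subgroup $M$ attach $W=pM=M^\perp$, and similarly $W'$ to $M'$, and so on. The subgroups strictly between $W$ and $M$ are $P$ and $p$ cyclic groups $C=C^\perp$. For any function $h$,
$$h(P)+\sum_Ch(C)=h(M)+p\,h(W).\tag{2}$$
We need two observations.

**(i)** *If $M$ is mixed, each of $f,g$ has ratios $1,p$ along some chain $W<C<M$.*

Choose $C_1,C_2$ with $f(C_1)>f(W)$ and $g(C_2)>g(W)$. By (R1), $g(C_1)=g(W)$ and $f(C_2)=f(W)$. Thus $f(M)\le pf(C_2)<pf(C_1)$, so $g(M)=pg(C_1)$ by (R2). The argument for $f$ is symmetric.

**(ii)** *If $\{h,h'\}=\{f,g\}$ and $h(M)=h(P)<ph(W)$, then $h'(P)=ph'(W)$.*

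Indeed, (R2) gives $h'(M)=ph'(C)$ for every $C$, and we apply (2).

By Lemma 8 we may fix a mixed $M$. By (R1) we may name the two functions $s,b$ so that $s(W)=1$. Then $s(M)=p$ and $s(P)<p$. Write $s(G)=kp$. Since $M$ does not split, $1<k\le p$.

**Case $k=p$.** Here $|A|=p^2$. Every maximal $M'$ has $s(M')\ge p>s(P)$. If $M'$ is not mixed, then $b(M')=b(P)$, and (ii) with $s(P)<p$ forces $b(M')=pb(W')$. The same equality holds for mixed $M'$ by (i).

Since $\hat b(L)=|L|b(L^\perp)$, the functions $\hat b$ and $p^2b$ have equal sums on every cyclic subgroup. Both are constant on orbits, so $\hat b=p^2b$. Whether $b=f$ or $b=g$, it follows that
$$\operatorname{supp}g\cap\operatorname{supp}\hat f=\operatorname{supp}\hat g\cap\operatorname{supp}f=\{0\}.$$
So the given complement of $A$ is a spectrum, or the given spectrum is a complement.

**Case $k<p$.** We derive a contradiction. By (R2), $b(G)=pb(M)>pb(P)$, so $b(M')>b(P)$ for every $M'$. Hence a non-mixed $M'$ has $s(M')=s(P)$. By (i), a mixed $M'$ has $b(W')\ge b(G)/p^2=p/k>1$, so $s(W')=1$ and $s(M')=p$.

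Since $s$ is not supported in $M$, there is a second mixed subgroup. Therefore $b(P)>b(W)=b(G)/p^2$. The identity $\sum_{M'}b(M')=b(G)+pb(P)$ now shows that $b(G)\ne pb(M_1)$ for some $M_1$. By (R2), $s(M_1)=k$. So $M_1$ is not mixed, and $s(P)=k$.

As $k>1$, some $W_2$ has $s(W_2)>1$. Then $M_2$ is not mixed and $b(W_2)=1$. By (ii), $b(P)=p$.

Suppose $f=s$. The ratios $1,p$ along $P<M_1<G$ show that all $P$-fibres of $A$ have $k$ points. The ratios $1,1,p$ along a chain $0<W<C<M$ show that all $M$-fibres have $p$ points. So $k$ is an integer dividing $p$.

Suppose $f=b$. The ratios $1,p$ along $0<W_2<P$ show that all $P$-fibres have $p$ points. The ratios $1,p,p$ along a chain $W<C<M<G$ show that all $W$-fibres have $p/k$ points. So $p/k$ is an integer dividing $p$.

Both conclusions contradict $1<k<p$. ∎

## 8. Proof of Theorem 3(c)

We prove the following statement by induction on $|G|$.

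*Let $(f,g)$ be complementary on $G=\mathbb Z_{2^m}\times\mathbb Z_{2^n}$, with $m\le2$. If $f$ is set-like and one of $g,\hat g$ is set-like, then $f$ is good.*

By Proposition 9, Lemma 7 and induction, we may assume that $m=2\le n$ and that no subgroup splits.

### Step 1: Reduction to a regular function

Call $h$ *regular along* a cyclic subgroup $C$ of order $2^n$ if $h(G)=4h(C)$ and all ratios of $h$ inside $C$ are 1 or 2. Such an $h$ is good by Lemma 7.

Lemma 8 gives a mixed $M\ne\mathbb Z_4\times2\mathbb Z_{2^n}$. The set $M\setminus P$ consists of the orbits of two elements $c=(\gamma,1)$ and $c'=(\gamma+2,1)$. Label them so that $f(c)>0$ and $g(c')>0$. Note that $2c=2c'$.

Let $j$ be the number of $i\in[1,n-1]$ with $f(2^ic)>0$. Multiplying ratios gives $f(\langle c'\rangle)\le2^j$ and $g(\langle c\rangle)\le2^{n-1-j}$. Both subgroups have index 4, so (1) gives
$$2^{j+1}\le f(G)\le2^{j+2}.\tag{3}$$
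Equality on the right makes $f$ regular along $\langle c'\rangle$. Equality on the left makes $g$ regular along $\langle c\rangle$.

We claim that $f(G)$ is a power of 2. If $g$ is set-like, then $f(G)$ and $g(G)$ are integers with product $|G|$. If $\hat g$ is set-like, a constituent $\Lambda$ has size $f(G)$, and $\hat\Lambda$ vanishes on $j+1$ orbits in $\langle c\rangle$. Write $\lambda(c)=e(k_\lambda/2^n)$ with $k_\lambda\ge0$. Then $\sum_{\lambda\in\Lambda}X^{k_\lambda}$ has $j+1$ distinct cyclotomic factors $\Phi_{2^t}$ with $t\ge1$. Evaluating at 1 gives $2^{j+1}\mid f(G)$, and (3) proves the claim.

So one of the inequalities in (3) is an equality, and we may assume that $g$ is regular along $\langle c\rangle$. After the coordinate change $x\mapsto x-\gamma y$, this subgroup is $0\times\mathbb Z_{2^n}$.

Identify $\hat G$ with $G$ by $e(x\xi/4+y\eta/2^n)$. The pair $(\hat f,\hat g)$ has no splitting subgroup, and its normalized total masses are powers of 2. By the same argument, either $\hat f$ is good and we are done, or $\hat g$ is regular along some $\langle(\xi,1)\rangle$. The coordinate change $y\mapsto y+2^{n-2}\xi x$ fixes $0\times\mathbb Z_{2^n}$. After it, both $g$ and $\hat g$ are regular along $0\times\mathbb Z_{2^n}$.

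Let $h$ be a set-like member of $\{g,\hat g\}$, let $h'\in\{f,\hat f\}$ be its partner, and let $B$ be a constituent of $h$.

### Step 2: The structure of B

Put $U_i=\mathbb Z_4\times2^i\mathbb Z_{2^n}$ and $W_i=0\times2^i\mathbb Z_{2^n}$, so that $U_i=W_{n-i}^\perp$. By the regularity of $h$ and $\hat h$, all ratios of $h$ along both chains are 1 or 2. Also $h(G)=4h(W_0)$ and $h(U_n)=h(0)$.

Call $\{x\}\times\mathbb Z_{2^n}$ *row $x$*, and call a $U_i$-fibre of $B$ an *$i$-block*. All $i$-blocks have the same size, and so do all $W_i$-fibres. So every $i$-block meets the same number $r_i$ of rows, and
$$4=r_0\ge r_1\ge\dots\ge r_n=1.$$
Each level $i\in[0,n-1]$ is of one of three kinds.

- *Idle:* every $i$-block is an $(i+1)$-block.
- *Copying:* every $i$-block consists of two sibling $(i+1)$-blocks, which meet the same rows.
- *Dividing:* every $i$-block consists of two siblings, which meet disjoint sets of $r_i/2$ rows.

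There are exactly two dividing levels $a<b$. If $I$ is the set of non-idle levels, then $|B|=2^{|I|}$.

For $i\in I$ let $\Sigma_i=\{\sigma\in\mathbb Z_4:(\sigma,2^i)\in\operatorname{Div}B\}$. For odd $u$, the element $(x,2^iu)$ lies in $\operatorname{Div}B$ exactly when its *slope* $ux$ lies in $\Sigma_i$. We record two facts.

**(S1)** If two siblings at level $i$ meet rows $x$ and $x'$ respectively, then $\Sigma_i$ contains $x-x'$ or $x'-x$.

**(S2)** If an $(i+2)$-block in one sibling meets rows $x$ and $x+2$, and the other sibling meets a row of the opposite parity, then $\pm1\in\Sigma_i$. Indeed, the two resulting differences have the same $u$ modulo 4 and opposite odd first coordinates.

In particular, $0\in\Sigma_i$ at copying levels. For $i\in I$, the set $\Sigma_i$ contains an odd element if $i\le a$, contains $0$ and $2$ if $i<a$, and equals $\mathbb Z_4$ if $i\le a-2$.

### Step 3: Replacing B by a cube

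We find $w_i=(\sigma_i,2^i)$, for $i\in I$, such that every sum $z=\sum\epsilon_iw_i$ with $\epsilon_i\in\{0,\pm1\}$ lies in $\operatorname{Div}B$.

Put $\epsilon_i=0$ for $i\notin I$. Let $i$ be the least index with $\epsilon_i\ne0$, and assume $\epsilon_i=1$. If $z$ has first coordinate $x$, its slope is $x$ when $\epsilon_{i+1}=0$, and $-x$ otherwise. We must check that this slope lies in $\Sigma_i$. All $\sigma_i$ not specified below are 0, so the cases $i>b$ and $i\le a-2$ are already settled.

**Case 1: some $b$-block meets rows $d$ and $d+2$.** Take $\sigma_b=2$ and an odd $\sigma_a\in\Sigma_a$. We apply (S1) and (S2) to the blocks containing this $b$-block.

- For $i=b$ the slope is 2, and for $a<i<b$ it is 0 or 2. These slopes lie in $\Sigma_i$ by (S1).
- For $i=a$ the slope is odd. If $b=a+1$, it equals $\sigma_a$, because $\sigma_a+2=-\sigma_a$. If $b>a+1$, use (S2).
- For $i=a-1$, (S1) and (S2) give $\Sigma_i=\mathbb Z_4$.

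**Case 2: every $b$-block meets two rows of opposite parity.** We first show that $\pm1\in\Sigma_i$ for all $i\in I$ with $a\le i<b$.

Two siblings at level $i$ meet rows $\{d_0,d_0+1\}$ and $\{d_1,d_1+1\}$, where $d_1-d_0=2k$. For $l=0,1$ choose points $z_l$ and $z_l+(1,2^{i+1}t_l)$ in the $l$-th sibling. If $i+1=b$, both $t_l$ are odd. If $i+1<b$, every $(i+2)$-block meets two rows, so we can take both $t_l$ even.

Write $z_1-z_0=(2k,2^iu)$ with $u$ odd. Then $B-B$ contains
$$\big(2k+1,\ 2^i(u+2t_1)\big)\quad\text{and}\quad\big(2k-1,\ 2^i(u-2t_0)\big).$$
Since $u+2t_1\equiv u-2t_0\pmod4$, these have opposite odd slopes, as required.

Now take an odd $\sigma_b\in\Sigma_b$, which exists by (S1), and take $\sigma_a=2$. If $a-1\in I$, take an odd $\sigma_{a-1}\in\Sigma_{a-1}$.

- For $i=b$ the slope is $\sigma_b$, unless $\epsilon_{b+1}\ne0$. In that case level $b+1$ is copying. Each point of $B$ then has a partner in its row at a distance that is an odd multiple of $2^{b+1}$, so $\Sigma_b=-\Sigma_b$.
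- For $a\le i<b$, both odd slopes lie in $\Sigma_i$. The only possible even slope is 0 for $i>a$ and 2 for $i=a$. It lies in $\Sigma_i$ by (S1).
- For $i=a-1$, both even slopes lie in $\Sigma_i$. An odd slope requires $\epsilon_b=0$, and then it equals $\sigma_{a-1}$.

### Step 4: Conclusion

The set $Q=\sum_{i\in I}\{0,w_i\}$ has $|B|$ elements, and $\operatorname{Div}Q\subseteq\operatorname{supp}h$. So $Q$ avoids $\operatorname{supp}h'$, and $(h',a_Q)$ is complementary by (1). Since $\hat Q(\chi)=\prod_i(1+\chi(w_i))$, the function $\widehat{h'}$ vanishes at every nontrivial $\chi$ with $\chi(w_i)\ne-1$ for all $i$.

Divide the unit circle into two half-open semicircles. Classify the characters $\chi$ according to which semicircle contains each $\chi(w_i)$. The largest class $\Lambda$ has at least $|G|/|Q|$ elements, and it avoids $\operatorname{supp}\widehat{h'}$. Thus $h'$ is good, and so is $f$. ∎

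## References

[FFLS] A. Fan, S. Fan, L. Liao, R. Shi, *Fuglede's conjecture holds in $\mathbb Q_p$*, Math. Ann. 375 (2019).

[FMM] B. Farkas, M. Matolcsi, P. Móra, *On Fuglede's conjecture and the existence of universal spectra*, J. Fourier Anal. Appl. 12 (2006).

[IMP] A. Iosevich, A. Mayeli, J. Pakianathan, *The Fuglede conjecture holds in $\mathbb Z_p\times\mathbb Z_p$*, Anal. PDE 10 (2017).

[KM1] M. Kolountzakis, M. Matolcsi, *Tiles with no spectra*, Forum Math. 18 (2006).

[KM2] M. Kolountzakis, M. Matolcsi, *Complex Hadamard matrices and the spectral set conjecture*, Collect. Math., Vol. Extra (2006).

[KMMS] G. Kiss, D. Matolcsi, M. Matolcsi, G. Somlai, *Tiling and weak tiling in $(\mathbb Z_p)^d$*, arXiv:2212.05513.

[LM] N. Lev, M. Matolcsi, *The Fuglede conjecture for convex domains is true in all dimensions*, Acta Math. 228 (2022).

[M] S. Mattheus, *A counterexample to Fuglede's conjecture in $(\mathbb Z/p\mathbb Z)^4$ for all odd primes*, arXiv:1904.11537.

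[S] R. Shi, *Equi-distributed property and spectral set conjecture on $\mathbb Z_{p^2}\times\mathbb Z_p$*, arXiv:1906.11717.

[T] T. Tao, *Fuglede's conjecture is false in 5 and higher dimensions*, Math. Res. Lett. 11 (2004).

[Z1] T. Zhang, *Fuglede's conjecture holds in $\mathbb Z_p\times\mathbb Z_{p^n}$*, arXiv:2109.08400.

[Z2] T. Zhang, *Both directions of Fuglede's conjecture fail in dimension two*, arXiv:2607.15632.

[Zh] W. Zhou, *On tiling and spectral sets in $\mathbb Z_{p^2}\times\mathbb Z_{p^2}$*, arXiv:2412.18132 (2026 revision).
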